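# The Whitehead group of a finite 2-group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit finite presentation of $SK_1(\mathbb ZG)$, the torsion subgroup of the Whitehead group, for every finite 2-group $G$. Together with Oliver's theorem for odd primes, this determines the Whitehead groups of all finite $p$-groups. We also show that the inclusion $Cl_1(\mathbb ZG)\subset SK_1(\mathbb ZG)$, which splits at odd primes, need not split at 2. The proof uses topological cyclic homology to turn the problem into one that a genetic basis reduces to Roquette groups.

## 1. Introduction

### Known results

By theorems of Bass and Wall, $Wh(G)\cong\mathbb Z^{r-q}\oplus SK_1(\mathbb ZG)$ for a finite group $G$. Here $r$ and $q$ count the irreducible real and rational representations [O, Theorems 2.6 and 7.4]. For a $p$-group there is an exact sequence
$$0\to Cl_1(\mathbb ZG)\to SK_1(\mathbb ZG)\to SK_1(\mathbb Z_pG)\to0.\tag{1}$$

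Oliver proved that $SK_1(\mathbb Z_pG)\cong H_2(G)/H_2^{ab}(G)$, where $H_2^{ab}(G)$ is generated by the classes of commuting pairs [O, Theorem 8.6]. For odd $p$ he proved that (1) splits. He also described $Cl_1(\mathbb ZG)$ for odd $p$: it is a product of groups of roots of unity, indexed by the simple $\mathbb QG$-modules $V$, modulo the elements $(\det(g\mid V^h))_V$ with $gh=hg$ [O, Theorem 9.5]. Bouc and Romero [BR] expressed this formula in terms of genetic bases.

For $p=2$, abelian groups are treated in [ADOS] and various special families in [O]. For general 2-groups, [O, Ch. 9] offers only a conjectural description. To my knowledge, both a general formula and the splitting of (1) have remained open. We settle both questions. Groups whose order is not a prime power are not treated here.

### The presentation

Let $G$ be a finite 2-group. A *Roquette group* $R$ is a 2-group that is cyclic, generalized quaternion, or dihedral or semidihedral of order at least 16. It has a unique faithful simple rational module $\Phi$.

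A *genetic basis* of $G$ is a family of subgroups $S$ with the following properties [B, §2]. With $N=N_G(S)$, the group $R=N/S$ is Roquette. The module $V_S=\operatorname{Ind}_N^G\operatorname{Inf}_R^N\Phi$ is simple and has the same endomorphism ring as $\Phi$. Each simple $\mathbb QG$-module occurs exactly once among the $V_S$.

Fix a genetic basis. Let $\mathcal S$ consist of its members for which $R$ is cyclic of order at least 4, semidihedral, or quaternion. For such $R$, let $F$ be the centre of $\operatorname{End}\Phi$, and let $\mu_R$ be the group of roots of unity in $F$, written additively. It has order $|R|$ in the cyclic case and order 2 otherwise. Put
$$C(G)=\bigoplus_{S\in\mathcal S}\mu_R .$$
Write $\mathcal C_*(G)$ for the normalized integral bar complex and $\mathcal Z(G)$ for its group of 2-cycles.

**Data on $R$.** Let $g,h\in R$ commute.

- If $R$ is cyclic or semidihedral, put $\psi_R(g,h)=\det_F(-g\mid\Phi^h)$ and $\alpha_R=0$.
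- If $R$ is quaternion, let $\psi_R(g,h)\in\mathbb Z/2$ be 1 exactly when $h\ne1$ and $\langle g,h\rangle$ has index 2 in $R$. Let $\alpha_R:\mathcal C_3(R)\to\mathbb Z/2$ be a cocycle representing the nonzero class in $H^3(R;\mathbb Z/2)$.

In all these cases $H_2(R)=0$. In the quaternion case $H_3(R)$ is cyclic of order $|R|$, so $\alpha_R$ vanishes on the 3-cycles of every cyclic subgroup.

**Data on $G$.** Fix $S\in\mathcal S$ and representatives for $N\backslash G$. They define a functor $f$ from the action groupoid of $G$ on $N\backslash G$ to $R$. It sends the arrow $(Nx,g)$ to $xgx'^{-1}S$, where $x$ and $x'$ represent $Nx$ and $Nxg$. Let $\operatorname{tr}$ send a chain of $G$ to the sum of its lifts to this groupoid. Put
$$\alpha_S=\alpha_R\circ f\circ\operatorname{tr}.$$

Let $g,h\in G$ commute, and let $O$ be an orbit of $\langle g,h\rangle$ on $N\backslash G$. Choose $Nx\in O$. The lattice $\{(i,j):Nxg^ih^j=Nx\}$ has a basis $(k,l),(0,n)$ with $k,n>0$. Put
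$$g_O=xg^kh^lx^{-1}S,\qquad h_O=xh^nx^{-1}S .$$

Suppose $R$ is quaternion. In the action groupoid of $\langle g,h\rangle$ on $O$, identify parallel arrows having the same image under $f$. The resulting groupoid has cyclic vertex groups. Hence the part of $\operatorname{tr}([g|h]-[h|g])$ supported on $O$ bounds a 3-chain $c_O$ in it. Put $\varepsilon_O=\alpha_R(fc_O)$, which is independent of $c_O$. For the other types of $R$, put $\varepsilon_O=0$. Define
$$\psi_S(g,h)=\sum_O\big(\psi_R(g_O,h_O)+\varepsilon_O\big).$$

If $R$ is not quaternion, this is simply
$$\psi_S(g,h)=\det\nolimits_F(-g\mid V_S^h).\tag{2}$$
Indeed, $O$ contributes $k$ copies of $\Phi^{h_O}$ to $V_S^h$. The element $g$ permutes them cyclically, and $g^k$ acts on the first as $g_O$. The same calculation applies to any induced module.

Put $\alpha=(\alpha_S)_S$ and $\psi=(\psi_S)_S$. Finally, choose a basis $x_1,\dots,x_d$ of $\operatorname{Hom}(G,\mathbb Z/2)$. Define $\nu(g,h)=(1,\nu_1,\dots,\nu_d)\in\mathbb F_2^{d+1}$, where $\nu_i=1$ exactly when $x_i$ is nonzero on $\langle g,h\rangle$.

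**Theorem A.** *For every finite 2-group $G$, the group $SK_1(\mathbb ZG)$ is isomorphic to the quotient of $C(G)\oplus\mathbb F_2^{d+1}\oplus\mathcal Z(G)$ by the elements*
$$\big(\alpha(c),\,0,\,\partial c\big)\quad(c\in\mathcal C_3(G)),\qquad \big(\psi(g,h),\,\nu(g,h),\,[g|h]-[h|g]\big)\quad(gh=hg).$$
*The subgroup $Cl_1(\mathbb ZG)$ is the image of $C(G)$.*

If no $R$ is quaternion, then $\alpha=0$. One may then replace $\mathcal Z(G)$ by $H_2(G)$ and omit the first family of relations.

**Theorem B.** *There is a group of order $2^{16}$ and nilpotency class 2 for which (1) does not split.*

### Method

In Bouc's Roquette category [B], a $p$-group is the direct sum of the faithful parts of its genetic sections. A rational biset functor is therefore determined by its values on Roquette groups. Related detection theorems appear in [HTW].

This cannot be applied to $SK_1(\mathbb ZG)$ itself, which vanishes on all Roquette groups. We apply it to a functor with values in $C(G)$-torsors, which records the extension (1). The relations come from topological cyclic homology. The use of the integral logarithm, and the idea of coupling determinants with classes in $H_2(G)$, go back to Oliver [O, O2].

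## 2. Quoted results and conventions

**Arithmetic** [O, Chs. 3–5]. Put
$$C(\mathbb QG)=\operatorname{coker}\Big(K_2(\mathbb QG)\to\bigoplus_\ell K_2^c(\mathbb Q_\ell G)\Big).$$
This construction is functorial for bimodules. A simple factor of $\mathbb QG$ with centre $F$ contributes 0 if it splits at a real place of $F$, and contributes the roots of unity of $F$ otherwise.

Let $\rho:K_2(\mathbb Q_2G)\to C(\mathbb QG)$ be the canonical map. On a cyclotomic factor containing $i$, it is the norm residue symbol. The Mayer–Vietoris boundary $K_2(\mathbb Q_2G)\to K_1(\mathbb ZG)$ factors as $\delta\rho$, and the sequence
$$K_2(\mathbb Z_2G)\xrightarrow{\rho}C(\mathbb QG)\xrightarrow{\delta}Cl_1(\mathbb ZG)\to0\tag{3}$$
is exact. For $n$ a large power of 2 there is an isomorphism, natural for group homomorphisms,
$$C(\mathbb QG)\cong\big(R_{\mathbb C}(G)/R_{\mathbb R}(G)\big)\otimes_{\mathbb Z[(\mathbb Z/n)^\times]}\mathbb Z/n.\tag{4}$$

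We use three consequences.

- **(C1)** For $S\in\mathcal S$, let $U_S$ be restriction to $N$ followed by the map induced by $N\to R$. The faithful components of the $U_S$ identify $C(\mathbb QG)$ with $C(G)$. Indeed, each induces a Morita equivalence from the factor belonging to $V_S$ to the factor belonging to $\Phi$, and kills the other factors. The types omitted from $\mathcal S$ contribute 0.
- **(C2)** The map $\rho$ kills the image of $K_2(\mathbb ZG)$. The local images of such an element sum to zero in the 2-group $C(G)$. Those at odd $\ell$ vanish because $K_2^c(\mathbb Z_\ell G)$ is pro-$\ell$.
- **(C3)** If $R$ is quaternion and $A\le R$ is cyclic of order at least 4, then $\mu_A\to\mu_R$ is nonzero exactly when $[R:A]=2$. This follows from (4), since a faithful character of $A$ induces to a sum of $[R:A]/2$ faithful irreducible characters of $R$.

We also use Wall's theorem that the torsion subgroup of $K_1(\mathbb Z_2G)$ is $\pm G^{ab}\times SK_1(\mathbb Z_2G)$ [O, Ch. 7].

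**Homotopy theory.** All spectra are 2-completed. Put
$$B(G)=\Sigma^\infty_+BG,\qquad \pi_n(G)=\pi_nB(G),\qquad T(G)=TC(\mathbb S[G]),\qquad T_n(G)=\pi_nT(G).$$
Then $\pi_1(G)=\mathbb Z/2\cdot\eta\oplus G^{ab}=\pm G^{ab}$, with $\eta$ corresponding to $-1$. Write $\hat g=\eta+g$. This is the class of the loop $g$ with its Lie framing.

The trace $K(\mathbb Z_2G)\to TC(\mathbb Z_2G)$ is an equivalence in degrees $\ge0$ [HM]. The map $T(G)\to TC(\mathbb Z_2G)$ is 2-connected, because $\mathbb S[G]\to\mathbb ZG$ is 1-connected [DGM]. Thus $T_1(G)=K_1(\mathbb Z_2G)$, and $T_2(G)$ maps onto $\pi_2K(\mathbb Z_2G)$.

Since $K_1(\mathbb Q_2G)$ has finite torsion, $\pi_2K(\mathbb Q_2G)$ is the derived 2-completion of $K_2(\mathbb Q_2G)$, and $\rho$ extends uniquely to it. We obtain $\rho:T_2(G)\to C(G)$. For $G=R$, its faithful component is denoted $\rho_R$.

There is a pullback square, natural for maps of groupoids ([BHM], [NS, §IV.3]):
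$$\begin{array}{ccc}T(G)&\longrightarrow&\Sigma(\Sigma^\infty_+LBG)_{hS^1}\\ \downarrow&&\downarrow{\scriptstyle\rm trf}\\ \Sigma^\infty_+LBG&\xrightarrow{\,1-\Delta\,}&\Sigma^\infty_+LBG.\end{array}\tag{5}$$
Here $LBG$ is the free loop space, $\Delta$ traverses a loop twice, and trf is the circle transfer. The left map is the canonical map to $THH$.

**Functoriality.** The spectrum $B(G)$ is the $K$-theory of finite free $G$-sets. Linearization and the trace give a map $a:B(G)\to T(G)$.

The functors $B$, $K$, $TC$ and the maps between them come from categories of $G$-sets and modules. They therefore extend to finite groupoids, are coherently natural for induction and for restriction along finite coverings, and respect external products. In particular, the Mackey and Frobenius formulas hold.

For abelian $G$ we have internal products. The product $x\cdot u$ of $x\in\pm G$ and $u\in T_1(G)$ maps to the Steinberg symbol, up to a universal sign.

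## 3. Generators from cyclic homology

Write $G_h$ for the centralizer of $h$ in $G$.

**Proposition 1.** *There is $\xi\in T_{-1}(1)$ such that the cofibre $M(G)$ of*
$$(a,\xi a):B(G)\oplus\Sigma^{-1}B(G)\to T(G)$$
*is $\Sigma(\Sigma^\infty_+LBG)_{hS^1}$, naturally for homomorphisms. Its boundary map has the form $(0,\omega)$, so there are exact sequences*
$$\pi_n(G)\oplus\pi_{n+1}(G)\xrightarrow{(a,\xi a)}T_n(G)\xrightarrow{\gamma}M_n(G)\xrightarrow{\omega}\pi_n(G)\xrightarrow{\xi a}T_{n-1}(G).\tag{6}$$
*With sums over conjugacy classes,*
$$M_1(G)=\bigoplus_{(h)}\mathbb Z_2\,y_h,\qquad M_2(G)=\bigoplus_{(h)}\big(\pi_1(G_h)/\langle h\rangle\big)\cdot y_h.$$
*Moreover $\omega(y_h)=\hat h$ and $\omega(x\cdot y_h)=x\hat h$, where products are formed using $G_h\times\langle h\rangle\to G$.*

*Proof.* The fibre of the top map in (5) is the fibre of $1-\Delta$. The map $\Delta$ is the identity on the constant loops $BG\subset LBG$. It is nilpotent on the cofibre of this inclusion, because $G$ is a 2-group. Hence the fibre is $B(G)\otimes(\mathbb S\oplus\mathbb S^{-1})$, mapping to $T(G)$ by assembly. For $G=1$ we may take the unit as the first generator. Call the second generator $\xi$.

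Evaluation $\operatorname{ev}:LBG\to BG$ satisfies $\operatorname{ev}\Delta=\operatorname{ev}$ and is a retraction onto the constant loops. It identifies the boundary map with $(0,\pm\operatorname{ev}\circ\operatorname{trf})$.

The component of $h$ in $(LBG)_{hS^1}$ has fundamental group $G_h/\langle h\rangle$. This gives $M_1$ and $M_2$. The circle transfer of the point $y_h$ is its orbit with the Lie framing, so $\omega(y_h)=\pm\hat h$. Naturality of (5) gives compatibility with products.

The common sign of the $y_h$ will be fixed in Proposition 3. We then choose the sign of $\xi$ so that $\omega(y_h)=\hat h$. ∎

Since $M(G)$ is the cofibre of $(a,\xi a)$, it also has restriction maps. The group $M_2(G)$ is generated by the elements
$$m(g,h)=\hat g\cdot y_h\qquad(gh=hg),$$
and $m(gh,h)=m(g,h)$.

**Lemma 2.**

1. *The Hurewicz map $\pi_3(G)\to H_3(G)$ is onto.*
2. *The Hurewicz map on $\pi_2(G)$ has kernel $\eta\pi_1(G)\cong\pi_1(G)/2$. There is an isomorphism $\pi_2(G)\cong\mathbb F_2^{d+1}\oplus H_2(G)$ taking $\hat g\hat h$ to $(\nu(g,h),[g|h]-[h|g])$.*
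3. *We have $\xi a\,\pi_2(G)=SK_1(\mathbb Z_2G)$.*

*Proof.* In the Atiyah–Hirzebruch spectral sequence, no differential hits the column of the base point. The only other possible differential from $H_3(G)$ is given by the dual of $Sq^2$ on $H^1$, which is zero. This proves part 1. It also shows that $\pi_2(G)/\eta\pi_1(G)=H_2(G)$.

The reduced group $\tilde\pi_2(\mathbb Z/2)$ has order 2 and is generated by $\eta v$, where $v$ is the involution. The maps $G\to1$ and $x_1,\dots,x_d$ therefore give a homomorphism $\pi_2(G)\to\mathbb F_2^{d+1}$. Its composite with $\eta:\pi_1(G)/2\to\pi_2(G)$ is bijective. Since $v\hat v=\omega(v\cdot y_v)=0$, we have
$$\hat v\hat v=\hat v\hat1=\hat1\hat v=\eta^2+\eta v,\qquad \hat1\hat1=\eta^2.$$
This proves part 2.

As $M_1(G)$ is torsion free, (6) shows that the torsion subgroup of $K_1(\mathbb Z_2G)$ is $a\pi_1(G)+\xi a\pi_2(G)$. For an abelian group, the products $\hat g\hat h$ generate $\pi_2$, so $\xi a\pi_2=0$ by (6). Thus in general $\xi a\pi_2(G)$ dies in $K_1(\mathbb Z_2G^{ab})$. Wall's theorem now gives part 3. ∎

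## 4. Cyclic groups and restriction

For a cyclic 2-group $A$, let $\varphi$ be the ring endomorphism of $\mathbb Z_2A$ given by $h\mapsto h^2$. The integral logarithm of Oliver and Taylor is
$$\Gamma(u)=\log u-\tfrac12\varphi(\log u)=\tfrac12\log\big(u^2/\varphi(u)\big)\in\mathbb Z_2A.$$
Write $\Gamma(u)_1$ for the coefficient of the identity. Identify $M_1(A)$ with $\mathbb Z_2A$ by $y_h\leftrightarrow h$.

For cyclic or semidihedral $R$, extend $\psi_R$ to a homomorphism $M_2(R)\to\mu_R$ by $x\cdot y_h\mapsto\det_F(x\mid\Phi^h)$. It takes $m(g,h)$ to $\psi_R(g,h)$.

**Proposition 3.** *For cyclic groups, $\gamma=\Gamma$ on $T_1$. If $R$ is cyclic of order at least 4, then $\rho_R\xi a=0$ on $\pi_3(R)$. Moreover, after rescaling the identification of $\mu_R$ by an odd integer, $\rho_R=\psi_R\gamma$ on $T_2(R)$.*

*Proof.* **Step 1: comparison up to a constant.** Apply $H_1$ to the lower row of (5) for $A=\langle X\rangle$ of order $2^n$. We have
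$$H_1(LBA)=(\mathbb Z/2^n)[A]\cdot dX/X.$$
Put $D=X\,d/dX$. The circle transfer acts as $\pm D$, and $\Delta$ acts as $\varphi$ on coefficients. The Dennis trace of a unit $u$ is $\pm Du/u$.

Pass to the limit $\mathbb Z_2[[X-1]]$, and fix the sign of the $y_h$ so that (5) gives
$$D\gamma(u)=(1-\varphi)(Du/u)=D\Gamma(u).$$
The second equality uses $D\varphi=2\varphi D$. So $\gamma(u)-\Gamma(u)$ is a constant. It is zero when $u$ has augmentation 1, by naturality for $A\to1$.

By (6), $\gamma$ is rationally bijective on $T_1(A)$. Hence there is $\kappa\in\mathbb Q_2$, independent of $A$, such that
$$\Gamma\gamma^{-1}(y_h)=h+\kappa\cdot1.\tag{7}$$

**Step 2: symbols.** Let $R=\langle c\rangle$ have order $2^n\ge4$ and involution $v$. Let $\chi:\mathbb Z_2R\to\mathbb Z_2[\zeta]$ be the faithful character. Write $\log u=\sum l_hh$, and let $\mathrm N$ be the norm of $\chi(u)$ to $\mathbb Q_2$. Then
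$$\log\mathrm N=2^{n-1}(l_1-l_v)=2^n\Gamma(u)_1 .$$

The Artin–Hasse formula [AH] says that $\mathrm N\equiv1\pmod{2^n}$ and $(\zeta,\chi(u))=\zeta^{\pm(\mathrm N-1)/2^n}$. Also
$$\log\mathrm N\equiv(1+2^{n-1})(\mathrm N-1)\pmod{2^{2n}}.$$
So, after an odd rescaling of $\mu_R$ which we fix from now on,
$$\rho_R(x\cdot u)=\Gamma(u)_1\,\chi(x)\qquad(x\in\pm R).\tag{8}$$

By (6), some $u$ has $\gamma(u)=y_1-2y_c+y_{c^2}$. By (7), it has $\Gamma(u)_1=1$. Thus (8) shows that injective homomorphisms between these cyclic groups act on $\mu_R\cong R$ in the obvious way. In particular, inclusions induce injections, and inversion acts by $-1$.

We may therefore check identities for $\rho_R$ in the colimit over the subgroups of $R_\infty=\mathbb Z/2^\infty$. Groups attached to $R_\infty$ below mean these colimits.

**Step 3: $\rho_R\xi a=0$.** The summand $\pi_3(1)$ contributes nothing, since $C(1)=0$.

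The map $BR_\infty\to\mathbb{CP}^\infty$ is a mod 2 equivalence. The reduced stable groups of $\mathbb{CP}^\infty$ in degrees 2 and 3 are $\mathbb Z$ and 0. Hence $\tilde\pi_3(R_\infty)/2=0$, so $\tilde\pi_3(R_\infty)$ is divisible.

Inversion $\iota$ acts trivially on $H_3(R_\infty)$. Thus $1-\iota$ maps this divisible group into the Hurewicz kernel, which has bounded exponent. So $\iota=1$ on it. Since $\iota=-1$ on the roots of unity, $2\rho_R\xi a=0$ in the colimit. Divisibility gives $\rho_R\xi a=0$.

Together with (C2) and (6), this shows that $\rho_R$ kills $\ker\gamma$.

**Step 4: $\kappa=0$.** By (6), choose $u$ with $\gamma(u)=y_c+y_{c^{-1}}$. Then $\gamma(c\cdot u)=0$ in $M_2(R)$, so $\rho_R(c\cdot u)=0$. By (7) and (8), $2\kappa\in2^n\mathbb Z_2$. This holds for every $n\ge2$, so $\kappa=0$.

**Step 5: all of $T_2$.** Let $w\in T_2(R)$. Lift $\gamma(w)$ to $\tilde w\in\pi_1(R)\otimes M_1(R)$, and pass to $R_\infty$.

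The group $\pi_1(R_\infty)\otimes\pi_1(R_\infty)=\mathbb Z/2\cdot\eta\otimes\eta$ injects into $\pi_2(R_\infty)$. Since $\omega\gamma(w)=0$, it follows that $(1\otimes\omega)\tilde w=0$.

Now tensor the exact sequence $T_1\to M_1\to\pi_1\to0$ with $\pi_1(R_\infty)$. We find that, modulo $\ker\gamma$, the element $w$ is a sum of products $x\cdot u$. For these, $\rho_R=\psi_R\gamma$ is (8). ∎

**Lemma 4.** *For $S\trianglelefteq N\le G$ and commuting $g,h\in G$, restriction to $N$ followed by projection to $N/S$ takes $m(g,h)$ to $\sum_Om(g_O,h_O)$. The term indexed by $O$ is the corresponding term of the Mackey formula.*

*Proof.* First let $A'$ have index 2 in a cyclic group $A$. For a unit $u$, write $\log u=l+l'$, with $l$ supported on $A'$ and $l'$ on its complement. The restriction of $u$ is its norm, which has logarithm $2l$. So $\Gamma(\operatorname{Res}u)=2l-\varphi(l)$.

This is the image of $\Gamma(u)=l+l'-\frac12\varphi(l)-\frac12\varphi(l')$ under the linear map that sends $h$ to $2h$ for $h\in A'$ and to $h^2$ otherwise. Since $\gamma=\Gamma$ is rationally onto and $M_1$ is torsion free,
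$$\operatorname{Res}y_h=2y_h\quad(h\in A'),\qquad\operatorname{Res}y_h=y_{h^2}\quad(h\notin A').$$
The Mackey formula extends this to subgroups $A'$ of index 2 in any abelian $A$. Also $\operatorname{Res}\hat g=\widehat{g^2}$ for $g\notin A'$, since the Lie framing of a circle lifts to the Lie framing of its double cover.

Now take $A=\langle g,h\rangle$. Frobenius reciprocity gives
$$\operatorname{Res}^A_{A'}m(g,h)=\begin{cases}m(g^2,h)&h\in A',\\ m(g,h^2)&g\in A',\\ m(gh,h^2)&g,h\notin A'.\end{cases}$$
The last case uses $m(g,h)=m(gh,h)$. In each case the new pair generates $A'$.

Iterating along subgroups of index 2, the restriction to any subgroup of $A$ is $m(g^kh^l,h^n)$, where $(k,l),(0,n)$ is a basis of its preimage in $\mathbb Z^2$ with $k,n>0$. The Mackey formula for $A$ and $N$ completes the proof. ∎

## 5. A torsor that records the extension

Let $P(G)$ be the Picard groupoid whose objects are maps $\mathbb S^2\to B(G)$ and whose morphisms are homotopy classes of homotopies. Its group of isomorphism classes is $\pi_2(G)$, and its automorphism groups are $\pi_3(G)$.

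For an abelian group $C$, a *torsor functor* is a symmetric monoidal functor $t$ from $P(G)$ to $C$-torsors. Let $E(t)$ be the group of isomorphism classes of pairs $(z,\tau)$ with $\tau\in t(z)$. There is an exact sequence
$$\pi_3(G)\to C\to E(t)\to\pi_2(G)\to0.\tag{9}$$
A trivialization of $t$ is the same as a homomorphism $\lambda:E(t)\to C$ that is the identity on $C$. The distinguished point of $t(z)$ is the one killed by $\lambda$.

For $z\in P(G)$, the map $\xi a(z):\mathbb S^1\to T(G)$ determines a loop in $K(\mathbb Z_2G)$. By Lemma 2(3), this loop is null in $K(\mathbb Q_2G)$. Its nullhomotopies there, up to homotopy, form a $\pi_2K(\mathbb Q_2G)$-torsor. Push this torsor out along $\rho$ and call the result $t_G(z)$.

Then $t_G$ is a torsor functor with group $C(G)$, natural for homomorphisms and restrictions. For it, the first map in (9) is $\pm\rho\xi a$.

By Proposition 1, $M_2(G)$ is the group of pairs consisting of $z\in P(G)$ and a nullhomotopy of $\xi a(z)$ in $T(G)$, modulo $a\pi_2(G)$. Since $\rho a=0$ by (C2), we obtain a natural homomorphism
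$$e:M_2(G)\to E(t_G).$$
It lifts $\omega$ and satisfies $e\gamma=\rho$. Other sign conventions would replace $\omega$ by $-\omega$. This does not affect Theorem A, since $2\alpha=0$.

**Proposition 5.** *There is an isomorphism $\operatorname{coker}e\cong SK_1(\mathbb ZG)$ which is induced by $\delta$ on $C(G)$.*

*Proof.* Let $J$ be $\pi_1$ of the fibre of $K(\mathbb Z_2G)\to K(\mathbb Q_2G)$. Localization identifies it with $\pi_1$ of the fibre of $K(\mathbb ZG)\to K(\mathbb Z[\frac12]G)$. The groups $K_0$ and $K_1$ of the last two rings are finitely generated, and $SK_1(\mathbb ZG)$ is a finite 2-group. Hence we get a map $J\to SK_1(\mathbb ZG)$. On $\pi_2K(\mathbb Q_2G)$ it is $\delta\rho$.

An object $z$, with a nullhomotopy of $\xi a(z)$ in $K(\mathbb Q_2G)$, defines an element of $J$. Changing the nullhomotopy by an element of $\ker\rho$ does not change its image in $SK_1(\mathbb ZG)$. This defines
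$$\Theta:E(t_G)\to SK_1(\mathbb ZG).$$
It restricts to $\delta$ on $C(G)$ and covers $\xi a:\pi_2(G)\to SK_1(\mathbb Z_2G)$. It is onto by (3) and Lemma 2(3). Also $\Theta e=0$, because the nullhomotopies defining $e$ already exist in $K(\mathbb Z_2G)$.

Let $x\in\ker\Theta$. By (6), its image in $\pi_2(G)$ lies in the image of $\omega$. After subtracting an element of $\operatorname{im}e$, we may therefore assume that $x$ comes from $C(G)$. By (3), it then comes from $\rho T_2(G)$, and so lies in the image of $e\gamma$. ∎

## 6. The torsor on Roquette groups

The Hurewicz map sends $P(G)$ to the Picard groupoid whose objects are 2-cycles and whose morphisms are 3-chains modulo boundaries. A $C$-valued 3-cocycle therefore defines a torsor functor: each cycle goes to $C$, and a 3-chain acts by translation by its value.

Let $s_R$ be the torsor functor defined by $\alpha_R$. Let $\bar t_R$ be the faithful component of $t_R$. We again write $e$ for the map $M_2(R)\to E(\bar t_R)$.

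**Proposition 6.** *If $R$ is cyclic of order at least 4 or semidihedral, then $\bar t_R$ has a trivialization $\lambda$ with $\lambda e=\psi_R$.*

*Proof.* We claim that $\rho_R\xi a=0$ and $\rho_R=\psi_R\gamma$. For cyclic $R$ this is Proposition 3.

Let $R$ be semidihedral, with cyclic subgroup $A$ of index 2. Elements outside $A$ act on $A$ by the power $-1+|A|/2$. By the Mackey formula and Step 2 above, the composite
$$\mu_A\xrightarrow{\rm Ind}\mu_R\xrightarrow{\rm Res}\mu_A$$
is multiplication by $|A|/2$. This is nonzero, so Res embeds $\mu_R=\{\pm1\}$ in $\mu_A$.

Thus $\rho_R=\rho_A\operatorname{Res}$, and this kills $\xi a\pi_3(R)$. Moreover $\psi_A\operatorname{Res}=\psi_R$, by Lemma 4 and the calculation in (2) applied to $\operatorname{Ind}_A^R\chi=\Phi\otimes_F\mathbb Q(\zeta)$. This proves the claim.

By (9), $\mu_R$ now embeds in $E(\bar t_R)$. Since $H_2(R)=0$, the map $\omega$ is onto $\pi_2(R)=\eta\pi_1(R)$. So every element of $E(\bar t_R)$ has the form $x+e(m)$ with $x\in\mu_R$. Put
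$$\lambda(x+e(m))=x+\psi_R(m).$$
This is well defined because $\ker\omega=\operatorname{im}\gamma$ and $e\gamma=\rho_R=\psi_R\gamma$. ∎

Now let $R$ be quaternion. On each cyclic subgroup $A$, the functor $s_R$ has a canonical trivialization. Its distinguished point over a cycle $z$ is $\alpha_R(c)$, for any 3-chain $c$ of $A$ with $\partial c=z$.

**Proposition 7.** *For quaternion $R$ there is an isomorphism $\bar t_R\cong s_R$ with the following property. For every cyclic $A\le R$, the resulting trivialization $\lambda_A$ of $\bar t_R|_{P(A)}$ satisfies*
$$\lambda_Ae(m(g,h))=\psi_R(g,h)\qquad(g,h\in A).$$

*Proof.* For $g\in R$, let $q(g)\in\mathbb Z/2$ be 1 exactly when $\langle g\rangle$ has index 2. Let $A\le R$ be cyclic of order at least 4. Then $q$ is a homomorphism on $A$, and we extend it by $q(\eta)=0$. By Proposition 3 and (C3), the map $\rho_R$ on $T_2(A)$ is $\gamma$ followed by
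$$x\cdot y_1\mapsto q(x),\qquad x\cdot y_h\mapsto0\quad(h\ne1).\tag{10}$$

**Step 1: $\rho_R\xi a$ factors through $H_3(R)$.** The Hurewicz kernel is the image of $\pi_3(B(R)\otimes\tau_{\ge1}\mathbb S)$. We have $\xi\eta=0$, because $\eta=\omega(y_1)$. Hence $\xi:\Sigma^{-1}\tau_{\ge1}\mathbb S\to T(1)$ lifts to $\tau_{\ge1}T(1)$.

So $\xi a$ maps the Hurewicz kernel into the image of $\pi_2(B(R)\otimes\tau_{\ge1}T(1))$. This group is generated by $T_2(1)$ and the products $g\cdot u$ with $g\in R$ and $u\in T_1(1)=\mathbb Z_2^\times$.

Elements coming from groups of order at most 2 are killed by $\rho$, since $C$ vanishes on those groups. The other products are killed by (10), since $\Gamma(u)=\frac12\log u\in2\mathbb Z_2$.

**Step 2: $\rho_R\xi a\ne0$.** Let $c$ generate a cyclic subgroup of index 2, let $j\notin\langle c\rangle$, and let $v$ be the central involution.

By Lemma 2, $\pi_2$ of a cyclic group has exponent 2. For $g\in\{c,j,cj\}$, the element $v$ is a square in $\langle g\rangle$. Hence $g\cdot(y_1-y_v)$ lies in $\ker\omega$, and equals $\gamma(w_g)$ for some $w_g\in T_2(\langle g\rangle)$.

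Let $w\in T_2(R)$ be the sum of the three $w_g$. Then $\gamma(w)=0$, because the three elements $g$ sum to zero in $R^{ab}$. But
$$\rho_R(w)=q(c)+q(j)+q(cj)=1:$$
all three terms are 1 if $|R|=8$, and only the first is 1 otherwise. By (6) and (C2), $\rho_R\xi a\ne0$.

Consequently $\bar t_R$ and $s_R$ agree on $\pi_3(R)$. So $E(\bar t_R-s_R)$ is an extension of $\pi_2(R)$ by $\mu_R$.

**Step 3: the isomorphism.** Fix a nullhomotopy of $\xi\eta$ in $T(1)$ representing $y_1$, and a nullhomotopy of $\eta$ in $H\mathbb Z$. Multiplying them by a map $x:\mathbb S^1\to B(R)$ gives points
$$\tau(x)\in\bar t_R(x\eta),\qquad\sigma(x)\in s_R(x\eta).$$
Both constructions are additive in $x$ and compatible with homotopies. Hence $x\mapsto(x\eta,\tau(x)-\sigma(x))$ is a homomorphism $\pi_1(R)\to E(\bar t_R-s_R)$.

Since $\pi_1(R)$ has exponent 2 and $H_2(R)=0$, Lemma 2 shows that $\eta:\pi_1(R)\to\pi_2(R)$ is bijective. Our homomorphism therefore splits the extension. This gives an isomorphism $\bar t_R\cong s_R$ taking $\tau(x)$ to $\sigma(x)$.

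If $x$ comes from a cyclic subgroup $A$, then $\sigma(x)$ is defined by a 3-chain of $A$, so it is the distinguished point. Thus
$$\lambda_Ae(x\cdot y_1)=0\qquad(x\in\pi_1(A)).$$

**Step 4: evaluation.** We may enlarge $A$ to have order at least 4. On $\ker\omega\subset M_2(A)$, the map $\lambda_Ae$ is given by (10). There are three cases.

- If $h=1$, the value on $m(g,h)$ is 0.
- If $h\ne1$ is a square in $A$, then $m(g,h)-m(g,1)\in\ker\omega$. The value is $q(g)$.
- If $h$ generates $A$, then $m(g,h)=\eta\cdot y_h$ and $m(g,h)-m(h,1)\in\ker\omega$. The value is $q(h)$.

In each case this is $\psi_R(g,h)$. ∎

## 7. Proof of Theorem A

By (C1) and naturality, the $S$-component of $t_G$ is $\bar t_R\circ U_S$. Propositions 6 and 7 identify it with $s_R\circ U_S$. On chains, $U_S$ is $f\circ\operatorname{tr}$. Hence $t_G$ is isomorphic to the torsor functor defined by $\alpha$.

Put
$$E'=\big(C(G)\oplus\mathcal Z(G)\big)\big/\{(\alpha(c),\partial c):c\in\mathcal C_3(G)\}.$$
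The Hurewicz map gives a homomorphism $E(t_G)\to E'\times_{H_2(G)}\pi_2(G)$. By (9) and Lemma 2(1), both groups are extensions of $\pi_2(G)$ by $C(G)/\alpha(H_3(G))$, and the map respects these extensions. So it is an isomorphism. By Lemma 2(2),
$$E(t_G)\cong E'\oplus\mathbb F_2^{d+1}.$$

It remains to compute $e(m(g,h))$. Work over $A=\langle g,h\rangle$, and represent the Hurewicz image of $\hat g\hat h$ there by $z=[g|h]-[h|g]$. This represents $e(m(g,h))$ by a triple $(x,\nu(g,h),z)$ with $x=(x_S)\in C(G)$.

If $R$ is cyclic or semidihedral, Lemma 4 and Proposition 6 give $x_S=\sum_O\psi_R(g_O,h_O)$.

Let $R$ be quaternion. On $A$, the operation $U_S$ is a sum over the orbits $O$, and each summand factors through a cyclic subgroup of $R$. The canonical trivializations on these subgroups add up to a trivialization of $s_R\circ U_S$ on $P(A)$.

We evaluate this trivialization on $e(m(g,h))$ in two ways. By its definition, the value is $x_S-\sum_O\varepsilon_O$. By Lemma 4 and Proposition 7, the value is $\sum_O\psi_R(g_O,h_O)$.

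Thus $x_S=\psi_S(g,h)$ in every case. The elements $m(g,h)$ generate $M_2(G)$, so Proposition 5 completes the proof. ∎

## 8. Proof of Theorem B

Let $L=(\mathbb Z/4)^4$, with basis $e_1,\dots,e_4$. In $\Lambda^2L$ put
$$w_1=e_1\wedge e_2,\qquad w_2=e_1\wedge e_4+e_3\wedge e_2,\qquad W=\langle w_1,w_2\rangle.$$
Then $W\cong(\mathbb Z/4)^2$ is a direct summand. Put $Y=\Lambda^2L/W$, and let $G=L\times Y$ with multiplication
$$(u,y)(v,y')=\Big(u+v,\ y+y'+\sum_{i<j}u_iv_j\,e_i\wedge e_j\Big).$$
This group has order $2^{16}$ and class 2. Elements lying over $u,v\in L$ commute exactly when $u\wedge v\in W$.

**Commuting pairs.** Put $L_1=\langle e_1,e_2\rangle$ and $L_2=\langle e_1+2e_3,\,e_2+2e_4\rangle$. We claim that if $u\wedge v\in W$, then $H=\langle u,v\rangle$ is of one of the following types.

1. $H=L_1$, and $u\wedge v=\pm w_1$.
2. $H=L_2$, and $u\wedge v=\pm(w_1+2w_2)$.
3. $H=\langle u'\rangle+2L_1$ with $u'\in L_1+2L$, and $u\wedge v=2w_1$.
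4. $H$ is cyclic or contained in $2L$, and $u\wedge v=0$.

The Plücker relation for a decomposable element $sw_1+tw_2$ reads $t^2=0$. Suppose $u,v$ are independent modulo 2. Then $t$ is even and $s$ is odd. Since $H=\{x:x\wedge u\wedge v=0\}$, we obtain type 1 or 2.

Otherwise, a change of generators in $SL_2(\mathbb Z)$ gives a pair $(u',2v')$. Because $W$ is a summand, $u'\wedge v'$ lies in $W$ modulo 2. By the Plücker relation, it is $w_1$ or 0 modulo 2. These give types 3 and 4 respectively, which proves the claim.

Ganea's exact sequence
$$G^{ab}\otimes Y\to H_2(G)\to\Lambda^2L\to Y$$
shows that $H_2(G)$ maps onto $W$, with kernel contained in $H_2^{ab}(G)$. Therefore
$$SK_1(\mathbb Z_2G)\cong W/\langle w_1,2w_2\rangle\cong\mathbb Z/2.\tag{11}$$

Define $\theta:W\to\mathbb Z/4$ by $\theta(w_1)=2$ and $\theta(w_2)=1$. Then $\theta(u\wedge v)$ is 2 in type 1 and 0 in the other types.

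**Six characters.** Let $\mathcal X$ consist of the following three pairs of homomorphisms $L\to\mathbb Z/4$, given by their values on the basis:
$$\{(1,0,0,0),(1,2,0,1)\},\qquad\{(0,1,0,0),(2,3,1,1)\},\qquad\{(1,1,0,0),(3,1,1,0)\}.$$
For $u\wedge v\in W$, let $n(u,v)$ be the number of $\chi\in\mathcal X$ such that $\chi(u)$ is odd and $\chi(v)=0$. This number is odd exactly in type 1:

- In type 1, the restrictions to $L_1$ represent each of its six pairs $\pm\chi$ of characters of order 4 once. Exactly one of them kills $v$, and it is odd on $u$.
- In type 2, the two characters in each displayed pair have the same restriction to $L_2$.
- In type 3, the two characters in each pair agree on $2L_1$ and agree modulo 2 on $u'$. If they are odd on $u'$, their restrictions to $H$ agree up to sign. Otherwise neither is counted.
- In type 4, $n(u,v)=0$ unless $v=0$. The number $n(u,0)$ is even because the six characters sum to zero modulo 2.

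Hence, for every commuting pair,
$$2n(u,v)+\theta(u\wedge v)=0\quad\text{in }\mathbb Z/4.\tag{12}$$

**The obstruction to splitting.** The six characters have distinct kernels in $G$, which we include in the genetic basis. They give six coordinates $x_\chi\in\mathbb Z/4$ on $C(G)$. If $g,h$ lie over $u,v$, then by (2) the $\chi$-coordinate of $\psi(g,h)$ is $\chi(u)+2$ when $\chi(v)=0$, and is 0 otherwise.

For $z\in\mathcal Z(G)$, let $\bar z$ be its image in $W$. Consider the homomorphism
$$\Xi(x,\nu,z)=2\sum_{\chi\in\mathcal X}x_\chi+\theta(\bar z).$$
It kills the first family of relations in Theorem A, because $\alpha$ has only quaternion coordinates. It kills the second family by (12).

Thus $\Xi$ induces a homomorphism $SK_1(\mathbb ZG)\to\mathbb Z/4$. It is onto because $\theta(w_2)=1$, and it maps $Cl_1(\mathbb ZG)$ into $2\mathbb Z/4$.

If (1) split, then by (11) the group $SK_1(\mathbb ZG)$ would be generated by $Cl_1(\mathbb ZG)$ and an element of order 2. The image of $\Xi$ would then lie in $2\mathbb Z/4$, a contradiction. ∎
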